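# Self-intersections of Shimura curves via Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möller and Toledo proved that a Shimura surface not isogenous to a product contains only finitely many compact Shimura curves whose self-intersection lies below a given bound. Their proof rests on Ratner's theory of unipotent flows. We give a short algebraic proof by counting symmetric differentials with the Riemann–Roch theorem. It uses neither dynamics nor any Bogomolov–Miyaoka–Yau inequality.

## 1. Introduction

Let $\mathcal D$ be the ball $\mathbb B^2$ or the bidisc $\mathbb H^2$. Let $\Gamma$ be an irreducible arithmetic lattice in $G=\mathrm{PU}(2,1)$ or $G=\mathrm{PSL}_2(\mathbb R)^2$, respectively, and put $X=\Gamma\backslash\mathcal D$. We do not assume that $\Gamma$ is cocompact, torsion-free or a congruence subgroup.

**Theorem 1** (Möller–Toledo [MT]). *For every real number $M$, there are only finitely many compact Shimura curves $C\subset X$ with $C^2<M$.*

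**Previous proofs.** Bauer et al. [B+] treated the bidisc using Miyaoka's orbibundle inequality [Mi2]. That inequality gives no bound for ball quotients. Möller and Toledo proved the full theorem by showing that Shimura curves equidistribute, using theorems of Ratner, Mozes–Shah and Eskin–Mozes–Shah. Independently, Koziarz and Maubon [KM] treated compact $X$ using an equidistribution theorem of Benoist–Quint. I know of no earlier proof for the ball that avoids homogeneous dynamics.

**What is new.** We prove both cases from one Riemann–Roch estimate on the projectivized tangent bundle $P$.

* For the ball, we lift each curve to $P$ by its *normal* lines. If the theorem failed, infinitely many lifts would lie on one surface. There they would be disjoint negative curves, which is impossible.
* For the bidisc, we lift by tangent lines and construct a surface of multiplicity at least five along the lift. After one blow-up, this contradicts Bogomolov's lemma on $1$-forms.

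The lifts are smooth, so the singularities of the curves need no analysis. The proof occupies §§2–5. A supplement, §6, recovers the version in [MT] for curves with cusps. We do not reprove equidistribution or the asymptotic formula for $C^2$ that it implies.

Trapping lifted curves in a divisor of $P$ is Bogomolov's method [Bo]. Hu and Zhang [HZ] recently applied it to tangent lifts in non-arithmetic ball quotients, by a construction that requires non-arithmeticity. Proposition 4 below is modelled on Miyaoka's argument in [Mi1].

**Standard inputs.** Besides basic projective geometry, we use two classical facts.

**(A)** If $\Gamma$ is neat, then $X=Y\setminus\Delta$, where $Y$ is a smooth projective toroidal compactification and $\Delta$ has simple normal crossings. The divisor $K_Y+\Delta$ is the pullback of an ample class on the Baily–Borel compactification [Mu, Proposition 3.4]. In particular it is nef and big. For compact $X$, this just says that $K_X$ is ample.

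**(B)** *Bogomolov's lemma* [EV, Corollary 6.9]. If $Z$ is a smooth projective surface and $\Delta_Z$ is a simple normal crossing divisor, then no big line bundle has a nonzero map to $\Omega^1_Z(\log\Delta_Z)$.

Fact (B) is used only for the bidisc.

## 2. Geodesic curves and their lifts

A *geodesic disc* will mean a $G$-translate of $\{z_2=0\}\subset\mathbb B^2$ or of the diagonal in $\mathbb H^2$. It is determined by one of its points and its tangent line there. A *geodesic curve* is an algebraic curve in $X$ that is the image of a geodesic disc. Until §6, all geodesic curves are compact.

Shimura curves are geodesic curves. Indeed, they are totally geodesic, and the only other totally geodesic holomorphic discs are the factor discs in $\mathbb H^2$. If the stabilizer in $\Gamma$ of a factor disc acted on it as a lattice, it would contain a nontrivial commutator. This element would lie in one factor of $G$, contrary to irreducibility. We prove Theorem 1 for geodesic curves.

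### Reduction to neat lattices

Choose a neat normal subgroup of finite index in $\Gamma$, and let $q:X'\to X$ be the associated map, of degree $d$. The rational intersection number on $X$ satisfies $dC^2=(q^*C)^2$. Write $q^*C=e(C'_1+\dots+C'_s)$, where the $C'_i$ are distinct conjugate geodesic curves. Then
$$dC^2\ge e^2s\,(C'_1)^2 .$$
Thus $C^2<M$ implies $(C'_1)^2\le d|M|$, and $C'_1$ determines $C$. So we may assume that $\Gamma$ is neat.

With $Y$ and $\Delta$ as in (A), put
$$\Omega=\Omega^1_Y(\log\Delta),\qquad K=K_Y+\Delta,\qquad c_2=c_2(\Omega).$$

### Degrees

Let $f:\widetilde C\to X$ be the normalization of a geodesic curve $C$. The curve $\widetilde C$ is the quotient of a geodesic disc by its stabilizer in $\Gamma$, and $f$ is an immersion. Let $N$ be the orthogonal complement of $T_{\widetilde C}$ in $f^*T_X$ for the Bergman metric.

Along $\{z_2=0\}\subset\mathbb B^2$, the tangent and normal lines have frames $\partial_1$ and $\partial_2$. Their squared lengths are proportional to $(1-|z_1|^2)^{-2}$ and $(1-|z_1|^2)^{-1}$. Along the diagonal of $\mathbb H^2$, they have frames $\partial_1+\partial_2$ and $\partial_1-\partial_2$, of equal length.

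Hence $N$ is a holomorphic subbundle, isomorphic to the normal bundle of $f$. Its curvature is half that of $T_{\widetilde C}$ for the ball, and equal to it for the bidisc. Put
$$a=2g(\widetilde C)-2>0,\qquad n=-\deg N .$$
Then
$$n=a/2\ \text{ (ball)},\qquad n=a\ \text{ (bidisc)},\qquad K\cdot C=a+n. \tag{1}$$
Since $C\cdot\Delta=0$, adjunction gives
$$C^2+K\cdot C=2p_a(C)-2\ge a. \tag{2}$$

### Lifts

Let $\pi:P\to Y$ be the bundle of lines in $\Omega^\vee$, with tautological sequence
$$0\to L\to\pi^*\Omega\to\xi\to0 . \tag{3}$$
Thus $\pi_*(\xi^{\otimes m})=\operatorname{Sym}^m\Omega$ for $m\ge0$. We write line bundles additively and omit pullbacks.

Define $\Sigma_C\subset P$ to be the image of $\widetilde C$ under its field of **normal lines for the ball**, and of **tangent lines for the bidisc**. A point together with either line determines the geodesic disc. Therefore $\widetilde C\to\Sigma_C$ is an isomorphism, and different curves have disjoint lifts. Since $\xi$ is dual to the tautological line,
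$$\xi\cdot\Sigma_C=n=\tfrac13K\cdot C\ \text{ (ball)},\qquad \xi\cdot\Sigma_C=L\cdot\Sigma_C=a\ \text{ (bidisc)}. \tag{4}$$

## 3. Two lemmas

The first lemma comes from the negativity of $N$.

**Lemma 2.**

(a) *Only finitely many geodesic curves have $K\cdot C$ below a given bound.*

(b) *A surface $S\subset P$ contains only finitely many lifts $\Sigma_C$.*

*Proof.* (a) Choose a divisor $A$ on $Y$ with $\xi+A$ ample. Since $K$ is big, $mK-A$ is effective for some $m>0$. So $A\cdot C\le mK\cdot C$ for all but finitely many $C$. By (1) and (4), the lifts in question have bounded degree and genus. They therefore lie in a finite union of projective Hilbert schemes.

Suppose there are infinitely many. Take a positive-dimensional component $T$ of the Zariski closure of the corresponding points. After shrinking $T$, both $T$ and the universal family $U\to T$ are smooth, and the fibres are connected. The map $U\to Y$ is dominant, since its image contains infinitely many curves. By generic smoothness and the density of our points in $T$, it is submersive at some point of some fibre $\Sigma_C$. Its differential gives a nonzero map from the trivial normal bundle of this fibre to $N$. This contradicts $\deg N<0$.

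(b) We may assume that $S$ is irreducible. If $\pi(S)$ is a curve, then $S$ contains at most one lift. Otherwise let $Z\to S$ be a resolution. Over a dense Zariski open subset of $Y$, the map $Z\to S$ is an isomorphism and $Z\to Y$ is étale. Discard the finitely many $C$ that miss this open set.

For each remaining $\Sigma_C\subset S$, the strict transform $\Sigma'_C\subset Z$ is isomorphic to the smooth curve $\Sigma_C$. The differential of $Z\to Y$ gives a nonzero map from the normal bundle of $\Sigma'_C$ to $N$. Hence $(\Sigma'_C)^2\le-n<0$. The curves $\Sigma'_C$ are pairwise disjoint, so their classes are linearly independent in the finite-dimensional space $H^2(Z,\mathbb R)$. ∎

For an integer $r\ge1$ and a divisor $B$ on $Y$, put
$$\Theta_r(B)=2r\xi-(r-1)K+B .$$

**Lemma 3.** *For each $r$ there is a constant $b_r$ such that, whenever $B\cdot\Delta=0$ and $K\cdot B>b_r$,*
$$h^0(P,\Theta_r(B))\ \ge\ (r+\tfrac12)(B^2+K\cdot B)-b_r .$$

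*Proof.* The left side is $h^0(Y,F(B))$, where $F=\operatorname{Sym}^{2r}\Omega\otimes\mathcal O((1-r)K)$. The bundle $F$ has rank $2r+1$ and first Chern class $(2r+1)K$. As $K_Y\cdot B=K\cdot B$, Riemann–Roch gives
$$\chi(F(B))=\chi(F)+(r+\tfrac12)(B^2+K\cdot B).$$
Embed $F^\vee(K_Y)$ in a direct sum of copies of a line bundle $\mathcal O(A)$. If $H^2(F(B))\neq0$, then $A-B$ is effective by Serre duality. Since $K$ is nef, this forces $K\cdot B\le K\cdot A$. Take $b_r=\max(K\cdot A,-\chi(F))$. ∎

## 4. Proof of Theorem 1 for the ball

Suppose that $C_1,C_2,\dots$ are distinct geodesic curves with $C_j^2<M$. By Lemma 2(a), $K\cdot C_j\to\infty$. The classes
$$t_j=\frac{C_j}{K\cdot C_j}$$
lie in the rational subspace $V=\Delta^\perp$ of $\mathrm{NS}(Y)_{\mathbb R}$ and satisfy $K\cdot t_j=1$. Also $t_j^2\to0$, because $-K\cdot C_j\le C_j^2<M$ by (2). Since $K^2>0$, the Hodge index theorem shows that the $t_j$ are bounded. Passing to a subsequence, we get
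$$t_j\to t\in V,\qquad K\cdot t=1,\qquad t^2=0 .$$

By Dirichlet's approximation theorem, there is a sequence of integral classes $B=\lambda t+\varepsilon\in V$ with $\lambda\to+\infty$ and $\varepsilon\to0$. Along this sequence,
$$B\cdot t\to0,\qquad K\cdot B\to\infty,\qquad B^2+K\cdot B=\lambda(1+2\,\varepsilon\cdot t)+o(1)\to\infty .$$
By Lemma 3, we can therefore fix one $B$ with $B\cdot t<1$ and an effective divisor
$$S\sim\Theta_6(B)=12\xi-5K+B .$$
By (4),
$$S\cdot\Sigma_{C_j}=(K\cdot C_j)\,(4-5+B\cdot t_j),$$
which is negative for all large $j$. So $S$ contains infinitely many lifts, contradicting Lemma 2(b). ∎

## 5. Proof of Theorem 1 for the bidisc

Let $C$ be a geodesic curve and $\Sigma=\Sigma_C$ its tangent lift. Here $K\cdot C=2a$. The relative tangent bundle of $P\to Y$ is $\xi-L$, so there is an exact sequence
$$0\to(\xi-L)|_\Sigma\to N_{\Sigma/P}\to N\to0 . \tag{5}$$
Its outer terms have degrees $0$ and $-a$.

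**Proposition 4.** *Let $D$ be a divisor on $Y$. If an effective divisor $S\sim m\xi-D$ has multiplicity at least $k$ along $\Sigma$, then*
$$D\cdot(K+C)+ka\ \le\ m(|c_2|+a). \tag{6}$$

*Proof.* The inequality is additive in $(m,D,k)$. So we may assume that $S$ is a prime divisor of multiplicity exactly $k$ along $\Sigma$. Put $H=K+C$. By (2) we have $H\cdot C\ge a$, and hence $H$ is nef.

If $S$ does not dominate $Y$, then $S=\pi^{-1}(C')$ for a curve $C'$, with $m=0$ and $D\sim-C'$. We have $k=1$ if $C'=C$, and $k=0$ otherwise. In both cases (6) holds.

Now let $S$ dominate $Y$, so that $m>0$. Blow up $P$ along $\Sigma$. Let $E$ be the exceptional divisor and $S'\sim m\xi-D-kE$ the strict transform of $S$. Put $\Lambda=L+E$. Choose a resolution $Z\to S'$ on which the preimages of $E$ and $\Delta$ together have simple normal crossing support $\Delta_Z$.

*Step 1: $\Lambda|_Z$ is not big.* By (3), we may view local sections of $L$ as logarithmic $1$-forms on $P$. Near a point of $\Sigma$, choose coordinates $x,y$ on $X$ in which the corresponding branch of $C$ is $y=0$. Use the slope $p=dy/dx$ as fibre coordinate on $P$. Then $\Sigma=\{y=p=0\}$, and $L$ is generated by $\theta=dy-p\,dx$.

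If $s$ is a local equation of $E$, then $y=su$ and $p=sv$ with $u,v$ holomorphic. Thus
$$\frac{\theta}{s}=u\,\frac{ds}{s}+du-v\,dx \tag{7}$$
is a logarithmic form. We obtain a map $\Lambda|_Z\to\Omega^1_Z(\log\Delta_Z)$. It is nonzero because $Z\to Y$ is generically étale. By (B), $\Lambda|_Z$ is not big.

*Step 2: intersection numbers.* By (3), $L+\xi=K$, and $L\cdot\xi$ is numerically $c_2$ times a fibre of $\pi$. Also $L$ has degree $-1$ on the fibres. So for divisors $A,A'$ on $Y$,
$$L\cdot A\cdot A'=-A\cdot A',\qquad L\cdot\xi\cdot A=0,\qquad L^2\cdot A=-K\cdot A,\qquad L^2\cdot\xi=-c_2 .$$
For divisors $Q,Q'$ on $P$, the blow-up formulas and (5) give
$$E\cdot Q\cdot Q'=0,\qquad E^2\cdot Q=-Q\cdot\Sigma,\qquad E^3=-\deg N_{\Sigma/P}=a .$$
Expanding $\Lambda^2=L^2+2LE+E^2$ and using (4), we find
$$\begin{aligned}
\Lambda^2\cdot S'&=(K\cdot D-mc_2)+2ka+(D\cdot C-ma-ka)\\
&=D\cdot H+ka-m(c_2+a),\\[2pt]
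\Lambda\cdot H\cdot S'&=D\cdot H+k\,H\cdot C\ \ge\ D\cdot H+ka .
\end{aligned}$$
If (6) failed, both numbers would be positive. By Riemann–Roch, a line bundle on a surface is big if it has positive square and positive intersection with a nef class. This would contradict Step 1. ∎

Suppose now that infinitely many geodesic curves have $C^2<M$. By Lemma 2(a), we may choose one with $a$ as large as we like. In particular we may assume $-a\le C^2<a$, where the lower bound comes from (2). Put
$$\Theta=\Theta_{105}(C)=210\,\xi-104K+C .$$
By Lemma 3 and (2), for large $a$,
$$h^0(P,\Theta)\ge(105+\tfrac12)a-b_{105}>105a .$$

Let $I$ be the ideal sheaf of $\Sigma$. By (5), the bundle $I^j/I^{j+1}=\operatorname{Sym}^jN_{\Sigma/P}^\vee$ has a filtration whose quotients are line bundles of degrees $0,a,\dots,ja$. Moreover $\Theta\cdot\Sigma=2a+C^2<3a$. So $\mathcal O(\Theta)\otimes\mathcal O_P/I^5$ has a filtration whose quotients are $15$ line bundles on $\Sigma$, each of degree less than $7a$. Each has at most $7a$ independent sections.

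Vanishing to order five along $\Sigma$ thus imposes at most $105a$ linear conditions. Hence some member of $|\Theta|$ has multiplicity at least five along $\Sigma$. Proposition 4, with $m=210$, $D=104K-C$ and $k=5$, gives
$$104K^2+206a-C^2+5a\le210|c_2|+210a .$$
Therefore $C^2\ge a-210|c_2|$. For large $a$ this contradicts $C^2<M$, and Theorem 1 is proved. ∎

## 6. Supplement: curves with cusps

As in [MT], let $\Gamma$ be neat, and identify a Shimura curve with its closure $C\subset Y$. The components of $\Delta$ are contracted in the Baily–Borel compactification. So their intersection matrix is negative definite, and they are orthogonal to $K$.

Let $C^\circ$ be the projection of $C$ to the orthogonal complement of these components. Then
$$K\cdot C^\circ=K\cdot C,\qquad C^\circ\cdot C=(C^\circ)^2\ge C^2 .$$
The number $(C^\circ)^2$ is unchanged by blowing up points of $\Delta$. There is an integer $\nu\ge1$, depending only on $Y$, such that every $\nu C^\circ$ is integral.

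**Theorem 5** ([MT]). *For every $M$, only finitely many Shimura curves, compact or not, satisfy $(C^\circ)^2<M$.*

*Proof.* We first extend §2 across the boundary. A puncture of the normalized curve corresponds to a unipotent element of $\Gamma$ preserving its geodesic disc, so the disc ends at a cusp of $X$. We use the standard cusp coordinates ([Mo]; [vdG, Chapter II]).

* *Ball.* In the model $\operatorname{Im}w>|z|^2$, local coordinates on $Y$ are $x=e^{2\pi iw/\tau}$ and $y=z$, for some $\tau>0$. The disc is $z=z_0$. Its tangent and normal frames are $\partial_w$ and $\partial_z+2i\bar z_0\partial_w$.
* *Bidisc.* At the cusp $(\infty,\infty)$, the surface $Y$ is locally a toric partial compactification of $\mathbb C^2$ modulo a lattice of real translations. The disc is $z_2=\alpha z_1+\beta$, where $(1,\alpha)$ spans a rational ray for this lattice. Its frames are $\partial_1\pm\alpha\partial_2$. Blow up nodes of $\Delta$ until the finitely many rays belonging to $C$ occur in the fans. The new logarithmic cotangent bundle is the pullback of $\Omega$, so $K$ pulls back and $c_2$ is unchanged.

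In both cases we now have local coordinates in which $\Delta=\{x=0\}$ and the branch of $C$ is $y=\text{const}$. Different branches meet $\Delta$ at different points. Along the branch, the two frames are constant combinations of $x\partial_x$ and $\partial_y$. So the splitting extends:
$$f^*\Omega^\vee=T_{\widetilde C}(-R)\oplus N .$$
Here $\widetilde C$ is the complete normalization, $R$ is its set of punctures, and $N$ is again the normal bundle of $f$.

The lengths of the frames are constant multiples of powers of $\log(1/|x|)+\text{const}$, so curvature integrals still compute degrees. With $a=2g(\widetilde C)-2+\#R$, formulas (1), (4), (5) and the inequality $C^2+K\cdot C\ge a$ remain valid. The lifts remain smooth and disjoint.

Lemma 2(a) also remains valid. As in its proof, a bound on $K\cdot C$ bounds the degree of $C$ on the original $Y$, and hence bounds $\Delta\cdot C$. A branch through a node, whose primitive ray vector has coordinates $(p,q)$ in the corresponding cone, contributes $p+q$ to $\Delta\cdot C$. So one blown-up surface serves for all these curves, and the proof applies there.

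*The ball.* No blow-up is needed, and Lemma 2(b) is unchanged. Repeat §4 with $t_j=C_j^\circ/(K\cdot C_j)$, taking for $V$ the orthogonal complement of all components of $\Delta$. For $B\in V$ we have $B\cdot C_j=B\cdot C_j^\circ$, so we reach the same contradiction.

*The bidisc.* Proposition 4 holds on the blown-up surface. At boundary points one only replaces $dx$ by $dx/x$ in $\theta$ and in (7).

Suppose that $(C^\circ)^2<M$ with $a$ arbitrarily large, and put $B=\nu(C^\circ+K)$. Since $(C^\circ)^2\ge-a$, for large $a$ we have
$$B^2\ge0,\qquad a\le B\cdot K\le3\nu a,\qquad 0\le B\cdot C\le3\nu a .$$
Put $k=6\nu+3$. The degree $\Theta_r(B)\cdot\Sigma=2a+B\cdot C$ does not depend on $r$. By the filtration used in §5, multiplicity $k$ along $\Sigma$ imposes at most $ba$ conditions, where the positive integer $b$ depends only on $\nu$.

Fix $r=b$. Apply Lemma 3 on the original $Y$ and pull back the sections. For large $a$, this gives more than $ba$ independent sections of $\Theta_r(B)$. Proposition 4 then yields
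$$(r-1)(K^2+2a)-B\cdot(K+C)+ka\le2r(|c_2|+a).$$
Hence $a\le2r|c_2|$, a contradiction. ∎

## References

[B+] Th. Bauer, B. Harbourne, A. L. Knutsen, A. Küronya, S. Müller-Stach, X. Roulleau, T. Szemberg, *Negative curves on algebraic surfaces*, Duke Math. J. 162 (2013), 1877–1894.

[Bo] F. A. Bogomolov, *Families of curves on a surface of general type*, Dokl. Akad. Nauk SSSR 236 (1977), 1041–1044.

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[HZ] T. Hu, R. Zhang, *Quantitative finiteness for maximal complex totally geodesic submanifolds of non-arithmetic ball quotients*, arXiv:2611.03514.

[KM] V. Koziarz, J. Maubon, *On the equidistribution of totally geodesic submanifolds in compact locally symmetric spaces and application to boundedness results for negative curves and exceptional divisors*, arXiv:1407.6561.

[Mi1] Y. Miyaoka, *On the Chern numbers of surfaces of general type*, Invent. Math. 42 (1977), 225–237.

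[Mi2] Y. Miyaoka, *The orbibundle Miyaoka–Yau–Sakai inequality and an effective Bogomolov–McQuillan theorem*, Publ. RIMS 44 (2008), 403–417.

[Mo] N. Mok, *Projective algebraicity of minimal compactifications of complex-hyperbolic space forms of finite volume*, in Perspectives in Analysis, Geometry, and Topology, Birkhäuser, 2012.

[MT] M. Möller, D. Toledo, *Bounded negativity of self-intersection numbers of Shimura curves in Shimura surfaces*, Algebra & Number Theory 9 (2015), 897–912; arXiv:1407.5181.

[Mu] D. Mumford, *Hirzebruch's proportionality theorem in the non-compact case*, Invent. Math. 42 (1977), 239–272.

[vdG] G. van der Geer, *Hilbert Modular Surfaces*, Springer, 1988.
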